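\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fhom}{f_{\mathrm{hom}}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

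\title{Homogenization of nonlocal exchange energies by periodization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Giorgio, Happ and Sch\"onberger on the $\Gamma$-limit of periodic nonlocal exchange energies, symmetric and antisymmetric, for maps into the unit sphere. For the lower bound, we multiply the magnetization by a cut-off function and sum over the period lattice. This gives an explicit competitor for the cell problem, whose energy is estimated by the Cauchy--Schwarz inequality. For the upper bound, we restore the constraint by comparing the energy of two spins before and after normalization. The proof uses no two-scale convergence, no nonlocal compactness theorem and no solution of the cell problem. It also shows that the kernel need not be bounded from below near the origin.
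\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. This note concerns the limit as $\eps\to0$ of the energies $\Ecal_\eps:=\Fcal_\eps+\Hcal_\eps$ on $L^2(\Omega;\Sp)$, where
\begin{equation}\label{eq:energies}
\begin{split}
\Fcal_\eps(m)&:=\int_\Omega\int_\Omega a\Big(\frac x\eps,\frac y\eps\Big)\frac1{\eps^3}\rho\Big(\frac{y-x}\eps\Big)\frac{|m(y)-m(x)|^2}{|y-x|^2}\dd x\dd y,\\
\Hcal_\eps(m)&:=\int_\Omega\int_\Omega \kappa\Big(\frac x\eps,\frac y\eps\Big)\frac1{\eps^3}\nu\Big(\frac{y-x}\eps\Big)\cdot\frac{m(y)\times m(x)}{|y-x|}\dd x\dd y.
\end{split}
\end{equation}
The coefficients $a,\kappa$ have the period cell $Q:=(0,1)^3$ in each variable, and $\rho,\nu$ are integrable kernels. Giorgio, Happ and Sch\"onberger \cite[Theorem~5.1]{GHS} proved that the $\Gamma$-limit is finite exactly on $H^1(\Omega;\Sp)$, where it equals $\int_\Omega\fhom(m,\nabla m)\dd x$ with
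\begin{equation}\label{eq:fhom}
\begin{split}
\fhom(s,A):=\inf_{v\in L^2_{\#,0}(Q;T_s\Sp)}\int_{\R^3}\int_Q\Big[&a(z,z+\xi)\rho(\xi)\frac{|A\xi+v(z+\xi)-v(z)|^2}{|\xi|^2}\\
&+\kappa(z,z+\xi)\frac{A\xi+v(z+\xi)-v(z)}{|\xi|}\cdot(s\times\nu(\xi))\Big]\dd z\dd\xi.
\end{split}
\end{equation}
In Theorem~\ref{th:main} we reprove this result, under weaker hypotheses, using only basic integration theory and standard properties of $H^1$.

\subsection*{Outline}
The remainder of this section reviews earlier work and explains what is simplified. Section~\ref{sec:setting} lists the hypotheses and writes the energy as a difference of two squares. Section~\ref{sec:prelim} contains the only tool, a lemma on Riemann sums. Section~\ref{sec:estimates} proves one estimate for each half of the theorem, and Section~\ref{sec:gamma} concludes. Appendix~\ref{app:compact}, which the proof does not use, adds equi-coercivity.

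\subsection{State of the art and contributions}

\subsubsection*{Nonlocal exchange and convolution-type energies}
The terms $\Fcal_\eps$ and $\Hcal_\eps$ are nonlocal versions of the Heisenberg and Dzyaloshinskii--Moriya interactions. For constant coefficients, the local limit of the first goes back to Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{PonG}, and that of the second to Davoli, Di~Fratta and Giorgio \cite{DDG}. For periodic coefficients, without the constraint and without $\Hcal_\eps$, Piatnitski and Zhizhina \cite{PZ} homogenized convolution-type operators by means of correctors. A general variational theory, based on integral representation of $\Gamma$-limits, is developed in \cite{AABPT}. See also \cite{BP} for perforated domains and \cite{Bru} for unequal scales.

\subsubsection*{Homogenization in micromagnetics}
Tangential cell formulas for local energies of manifold-valued maps are due to Babadjian and Millot \cite{BM}. The local micromagnetic energy was homogenized by Alouges and Di~Fratta \cite{AD}, and with the antisymmetric term by Davoli and Di~Fratta \cite{DD}.

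The only proof for \eqref{eq:energies} that we know of is the one in \cite{GHS}. It develops a partial two-scale convergence and obtains the regularity of the limit from Ponce's compactness theorem \cite{PonC}. Two-scale limits of difference quotients are identified through a nonlocal Poincar\'e inequality, the closed range theorem for an unbounded operator, and a density result in the kernel of its adjoint. They are then shown to be tangential. The upper bound rests on solving the cell problem, on the density of smooth functions in a nonlocal energy space, and on strong two-scale convergence of projected sequences.

\subsubsection*{Contributions of this note}
None of these steps is needed below. Given $m_\eps\to m$ and a non-negative test function $\varphi$ with integral one, we insert into the cell problem the periodic function
\begin{equation}\label{eq:competitor}
v_\eps(z):=\eps^2\sum_{j\in\Z^3}(\varphi m_\eps)(\eps z+\eps j).
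\end{equation}
The product rule and the Cauchy--Schwarz inequality then bound the cell energy, at the $\varphi$-averages of $m$ and $\nabla m$, by the $\varphi$-average of the energy density of $m_\eps$. Letting $\varphi$ run through the translates of a mollifier gives both $m\in H^1$ and the sharp lower bound. For the upper bound, bounded almost-minimizers of the cell problem suffice. They need be neither smooth nor tangential, because normalizing a field of nearly unit length can raise its energy only slightly.

Several ingredients are borrowed. Averaging over lattice translates is the classical way to reduce convex homogenization formulas to a single cell; see \cite{Mar,Mul,BD} and, for nonlocal energies, \cite{AABPT}. Here it is applied directly to the sequence $\varphi m_\eps$. Up to a factor, the sum in \eqref{eq:competitor} is the unfolding operator of \cite{CDG} integrated in the slow variable. Mollification combined with Jensen's inequality is Stein's argument for the Bourgain--Brezis--Mironescu lower bound, see \cite{Bre,PonG}. Regularization followed by comparison with a cell problem is also used on periodic graphs in \cite{GKMP}. Completing the square is the nonlocal analog of passing to helical derivatives, as in \cite{Mel}. That the tangency constraint does not affect the cell problem was found in the local symmetric case in \cite{AD}, and is reflected in the explicit minimizers of \cite{DD,GHS}. Finally, these works also obtain recovery sequences by projecting an oscillating perturbation onto the sphere; only our estimate of their energy is different.

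We do not reprove the two-scale decomposition or the description of cell minimizers in \cite{GHS}. These are separate results of independent interest.

\subsubsection*{Notation}
Periodic means $\Z^3$-periodic and is indicated by the subscript $\#$; a further subscript $0$ means zero average on $Q$. We write $T_s\Sp=s^\perp$, $(\nabla m)_{ij}=\partial_jm_i$ and $\Omega_\delta:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\delta\}$. Matrices carry the Frobenius norm. We work with Borel representatives and extend functions on $\Omega$ by zero. The parameter $\eps\in(0,1)$ runs through an arbitrary sequence tending to zero, and the constants $c,C>0$ do not depend on it.

\section{Setting and assumptions}\label{sec:setting}

We assume the following throughout.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \textbf{(Coefficients)} The functions $a,\kappa\in L^\infty(\R^3\times\R^3)$ are periodic in each variable, and $a\ge a_0>0$.
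\item\label{H2} \textbf{(Symmetric term)} The kernel $\rho$ is non-negative and $\int_{\R^3}\rho\dd\xi=1$.
\item\label{H3} \textbf{(Antisymmetric term)} The kernel $\nu\colon\R^3\to\R^3$ satisfies $\nu/\rho^{1/2}\in L^2(\R^3;\R^3)$. In particular $\nu=0$ a.e.\ on $\{\rho=0\}$, where such quotients are read as zero.
\end{enumerate}

\begin{remark}[Comparison of hypotheses]\label{rem:hyp}
The hypotheses of \cite{GHS} are \ref{H1}--\ref{H3} together with $\norm{\nu}_{L^1}=1$ and
\begin{equation}\label{eq:coercive}
\essinf_{|\xi|<r}\frac{\rho(\xi)}{|\xi|^2}>0\quad\text{for some }r>0.
\end{equation}
Theorem~\ref{th:main} requires neither of these two conditions.
\end{remark}

We collect the data in a weight and a vector field, both periodic in $z$:
\[
k(z,\xi):=a(z,z+\xi)\frac{\rho(\xi)}{|\xi|^2},\qquad
b(z,\xi):=\frac{\kappa(z,z+\xi)\,|\xi|\,\nu(\xi)}{2a(z,z+\xi)\rho(\xi)}.
\]
Let $\mu$ be the measure $k\dd z\dd\xi$ on $Q\times\R^3$, and let $\norm{\cdot}_\mu$ be the norm of $L^2(\mu)$. By \ref{H1}--\ref{H3},
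\[
\norm{\xi}_\mu^2\le\norm{a}_\infty,\qquad
\norm{b}_\mu^2\le\frac{\norm{\kappa}_\infty^2}{4a_0}\int_{\R^3}\frac{|\nu|^2}{\rho}\dd\xi<\infty.
\]
For $w=w(z,\xi)$ periodic in $z$, set $w^\eps(x,\xi):=w(x/\eps,\xi)$. For $W=W(x,\xi)$, set
\[
\norm{W}_\eps^2:=\int_{\R^3}\int_{\R^3}\chi_\eps k^\eps|W|^2\dd x\dd\xi,\qquad
\chi_\eps(x,\xi):=\one_\Omega(x)\one_\Omega(x+\eps\xi).
\]
Both norms are allowed to take the value $+\infty$. Finally, write
\[
Dv(z,\xi):=v(z+\xi)-v(z),\qquad D_\eps u(x,\xi):=\frac{u(x+\eps\xi)-u(x)}{\eps}.
\]
A function on $\Omega$ written without an argument is evaluated at $x$.

Let $u\in L^\infty(\Omega;\R^3)$ and substitute $y=x+\eps\xi$ in \eqref{eq:energies}. Then $\Fcal_\eps(u)=\norm{D_\eps u}_\eps^2$. Since $\nu\cdot(u(y)\times u(x))=(u(y)-u(x))\cdot(u(x)\times\nu)$, we also have
\begin{equation}\label{eq:H}
\Hcal_\eps(u)=2\int_{\R^3}\int_{\R^3}\chi_\eps k^\eps\,D_\eps u\cdot(u\times b^\eps)\dd x\dd\xi.
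\end{equation}
As $\Omega$ is bounded, $\norm{b^\eps}_\eps$ is finite, so this integral converges absolutely if $\Fcal_\eps(u)<\infty$. Otherwise we put $\Ecal_\eps(u):=+\infty$, as in \cite{GHS}. In both cases,
\begin{equation}\label{eq:square}
\Ecal_\eps(u)=\norm{W_\eps[u]}_\eps^2-\norm{u\times b^\eps}_\eps^2,\qquad
W_\eps[u]:=D_\eps u+u\times b^\eps.
\end{equation}

\section{Preliminaries on periodization}\label{sec:prelim}

For $h\in L^1(\R^3)$, define the periodic function
\[
\Pi_\eps h(z):=\eps^3\sum_{j\in\Z^3}h(\eps z+\eps j).
\]
On functions of $(x,\xi)$, the operator $\Pi_\eps$ acts in $x$ with $\xi$ fixed. Periodicity of $w$, and the decomposition of $\R^3$ into the cubes $\eps(j+Q)$, give
\begin{equation}\label{eq:rules}
\Pi_\eps(hw^\eps)=(\Pi_\eps h)\,w,\qquad \int_Q\Pi_\eps h\dd z=\int_{\R^3}h\dd x.
\end{equation}
If $h\in C_c(\R^3)$, then $\Pi_\eps h(z)$ is a Riemann sum, and it tends to $\int h\dd x$ uniformly in $z$.

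\begin{lemma}[Riemann sums]\label{le:riemann}
Let $h_\eps(x,\xi)$ be uniformly bounded measurable functions that vanish unless $x\in\Omega$ or $x+\eps\xi\in\Omega$. Suppose that $h_\eps(\cdot,\xi)\to h(\cdot,\xi)$ in $L^1(\R^3)$ for a.e.\ $\xi$. Then, for $p\in\{1,2\}$ and $w\in L^p(\mu)$,
\[
w\,\Pi_\eps h_\eps\to w\int_{\R^3}h(x,\xi)\dd x\quad\text{in }L^p(\mu).
\]
\end{lemma}

\begin{proof}
Put $r_\eps:=\Pi_\eps h_\eps-\int h(x,\xi)\dd x$. Any translate of $\Omega$ contains at most $C\eps^{-3}$ points of $\eps\Z^3$, and $\norm{h(\cdot,\xi)}_{L^1}\le C$. Hence $|r_\eps|\le C$. By \eqref{eq:rules}, the map $\Pi_\eps\colon L^1(\R^3)\to L^1(Q)$ has norm at most one. Approximating $h(\cdot,\xi)$ by functions in $C_c(\R^3)$, we find that $r_\eps(\cdot,\xi)\to0$ in $L^1(Q)$ for a.e.\ $\xi$. Thus $r_\eps\to0$ locally in Lebesgue measure on $Q\times\R^3$, and $\int|wr_\eps|^p\dd\mu\to0$ by dominated convergence.
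\end{proof}

A form of the Riemann--Lebesgue lemma follows. If $w\in L^2(\mu;\R^{3\times n})$ and the uniformly bounded functions $u_\eps$ converge to $u$ in $L^2(\Omega;\R^n)$, then
\begin{equation}\label{eq:RL}
\norm{w^\eps u_\eps}_\eps^2=\int (w^{T}w):\Pi_\eps(\chi_\eps\,u_\eps\otimes u_\eps)\dd\mu\longrightarrow\int_\Omega\norm{w\,u(x)}_\mu^2\dd x.
\end{equation}
The equality is \eqref{eq:rules}. The limit is Lemma~\ref{le:riemann} with $p=1$, since $\chi_\eps(\cdot,\xi)\to\one_\Omega$ pointwise. Taking for $w$ the matrix of the map $s\mapsto s\times b$, we obtain the limit of the last term of the energy \eqref{eq:square}:
\begin{equation}\label{eq:lower-order}
\norm{u_\eps\times b^\eps}_\eps^2\longrightarrow\int_\Omega\norm{u(x)\times b}_\mu^2\dd x.
\end{equation}

\section{A local lower bound and normalized sequences}\label{sec:estimates}

The cell problem for the first term of \eqref{eq:square}, with no constraint imposed, is
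\begin{equation}\label{eq:g}
g(s,A):=\inf_{v\in L^\infty_\#(Q;\R^3)}\norm{A\xi+s\times b+Dv}_\mu^2,\qquad (s,A)\in\R^3\times\R^{3\times3}.
\end{equation}
The function $g^{1/2}$ is a seminorm, since it is the distance of $A\xi+s\times b$ from a fixed linear subspace of $L^2(\mu)$. In particular, $g$ is continuous. Moreover,
\begin{equation}\label{eq:growth}
c|A|-C|s|\le g(s,A)^{1/2}\le C(|A|+|s|).
\end{equation}
For the upper bound take $v=0$. For the lower bound, $\int_QDv\dd z=0$ and Jensen's inequality give
\[
\norm{A\xi+Dv}_\mu^2\ge a_0\int_{\R^3}\rho(\xi)\frac{|A\xi|^2}{|\xi|^2}\dd\xi.
\]
The right-hand side is a positive definite quadratic form in $A$, because the kernel of a non-zero matrix is a null set. The triangle inequality now yields \eqref{eq:growth}.

The next proposition is the main step. It assumes no regularity of $m$ and no energy bound.

\begin{proposition}[Local lower bound]\label{prop:local}
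Let $m_\eps\to m$ in $L^2(\Omega;\Sp)$, and let $\varphi\in C_c^\infty(\Omega)$ satisfy $\varphi\ge0$ and $\int\varphi\dd x=1$. With $s:=\int\varphi m\dd x$ and $A:=-\int m\otimes\nabla\varphi\dd x$, we have
\[
g(s,A)\le\liminf_{\eps\to0}\norm{\varphi^{1/2}W_\eps[m_\eps]}_\eps^2.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: The competitor.}
Let $\tilde m_\eps(x,\xi)$ equal $m_\eps(x+\eps\xi)$ if $x+\eps\xi\in\Omega$, and $m_\eps(x)$ otherwise. On all of $\R^3\times\R^3$ we have
\begin{equation}\label{eq:product}
D_\eps(\varphi m_\eps)=\varphi\chi_\eps D_\eps m_\eps+\tilde m_\eps D_\eps\varphi.
\end{equation}
Indeed, if $x+\eps\xi\in\Omega$, then $\varphi\chi_\eps=\varphi$ and this is the product rule for differences. Otherwise both sides equal $-\varphi(x)m_\eps(x)/\eps$.

The function $v_\eps=\eps^{-1}\Pi_\eps(\varphi m_\eps)$ from \eqref{eq:competitor} is bounded and periodic, and it satisfies $Dv_\eps=\Pi_\eps D_\eps(\varphi m_\eps)$. Applying $\Pi_\eps$ to \eqref{eq:product}, and abbreviating $W_\eps:=W_\eps[m_\eps]$, we get
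\begin{equation}\label{eq:folded}
\Pi_\eps(\varphi\chi_\eps W_\eps)=Dv_\eps-\Pi_\eps(\tilde m_\eps D_\eps\varphi)+\Pi_\eps(\varphi\chi_\eps m_\eps)\times b.
\end{equation}

\smallskip
\textit{Step 2: The last two terms.}
Fix $\xi\ne0$. In $L^1(\R^3;\R^3)$ we have $\varphi\chi_\eps m_\eps\to\varphi m$ and, by continuity of translations,
\[
\tilde m_\eps(\cdot,\xi)=m_\eps(\cdot+\eps\xi)+(1-\chi_\eps(\cdot,\xi))\,m_\eps\to m.
\]
Furthermore, $|D_\eps\varphi|\le\norm{\nabla\varphi}_\infty|\xi|$, and $D_\eps\varphi\to\nabla\varphi\cdot\xi$ uniformly in $x$. We may therefore apply Lemma~\ref{le:riemann} componentwise with $p=2$, first to $h_\eps=\tilde m_\eps D_\eps\varphi/|\xi|$ and $w=|\xi|$, then to $h_\eps=\varphi\chi_\eps m_\eps$ and $w=b$. This gives
\begin{equation}\label{eq:two-limits}
-\Pi_\eps(\tilde m_\eps D_\eps\varphi)\to A\xi,\qquad
\Pi_\eps(\varphi\chi_\eps m_\eps)\times b\to s\times b\qquad\text{in }L^2(\mu;\R^3).
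\end{equation}

\smallskip
\textit{Step 3: Comparison of energies.}
By \eqref{eq:g}, \eqref{eq:folded} and \eqref{eq:two-limits},
\[
g(s,A)^{1/2}\le\norm{A\xi+s\times b+Dv_\eps}_\mu\le\norm{\Pi_\eps(\varphi\chi_\eps W_\eps)}_\mu+o(1).
\]
The Cauchy--Schwarz inequality for the sum over $j$ gives $|\Pi_\eps(\varphi\chi_\eps W_\eps)|^2\le(\Pi_\eps\varphi)\,\Pi_\eps(\varphi\chi_\eps|W_\eps|^2)$. Integrating against $\mu$ and using \eqref{eq:rules}, we obtain
\[
\norm{\Pi_\eps(\varphi\chi_\eps W_\eps)}_\mu^2\le\norm{\Pi_\eps\varphi}_\infty\,\norm{\varphi^{1/2}W_\eps}_\eps^2.
\]
Since $\Pi_\eps\varphi\to1$ uniformly, the claim follows.
\end{proof}

The second estimate lets us ignore the constraint when constructing recovery sequences.

\begin{lemma}[Normalization]\label{le:normalize}
Let $m\in L^2(\Omega;\Sp)$, and let $u_\eps\to m$ in $L^\infty(\Omega;\R^3)$ satisfy $\limsup_{\eps\to0}\norm{W_\eps[u_\eps]}_\eps<\infty$. Then $\Ecal_\eps(u_\eps/|u_\eps|)\le\Ecal_\eps(u_\eps)+o(1)$ as $\eps\to0$.
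\end{lemma}

\begin{proof}
For non-zero $p,q\in\R^3$,
\[
\Big|\frac p{|p|}-\frac q{|q|}\Big|^2=\frac{2|p||q|-2p\cdot q}{|p||q|}\le\frac{|p-q|^2}{|p||q|},\qquad
\frac p{|p|}\times\frac q{|q|}=\frac{p\times q}{|p||q|}.
\]
So the integrand of $\Ecal_\eps(u_\eps/|u_\eps|)$ in \eqref{eq:energies} is at most that of $\Ecal_\eps(u_\eps)$ divided by $|u_\eps(x)||u_\eps(y)|$, and this divisor tends to $1$ uniformly. It remains to check that the integrand of $\Ecal_\eps(u_\eps)$ is bounded in $L^1$ for small $\eps$. By \eqref{eq:H}, its $L^1$-norm is at most
\[
\norm{D_\eps u_\eps}_\eps^2+2\norm{D_\eps u_\eps}_\eps\norm{u_\eps\times b^\eps}_\eps.
\]
Here $\norm{u_\eps\times b^\eps}_\eps$ is bounded by \eqref{eq:lower-order}, and $\norm{D_\eps u_\eps}_\eps\le\norm{W_\eps[u_\eps]}_\eps+\norm{u_\eps\times b^\eps}_\eps$.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence of the energies}\label{sec:gamma}

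By Remark~\ref{rem:hyp}, the following statement contains \cite[Theorem~5.1]{GHS}.

\begin{theorem}[$\Gamma$-convergence]\label{th:main}
Assume \ref{H1}--\ref{H3}, and let $\fhom$ be as in \eqref{eq:fhom}. On $L^2(\Omega;\Sp)$ with the strong $L^2$-topology, the functionals $\Ecal_\eps$ $\Gamma$-converge as $\eps\to0$ to
\[
\Ecal(m):=\begin{cases}\displaystyle\int_\Omega\fhom(m,\nabla m)\dd x&\text{if }m\in H^1(\Omega;\Sp),\\[1mm]
+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

We first express $\fhom$ through $g$.

\begin{lemma}[The cell formula]\label{le:cell}
If $s\in\Sp$ and the columns of $A$ lie in $T_s\Sp$, then
\[
\fhom(s,A)=g(s,A)-\norm{s\times b}_\mu^2.
\]
\end{lemma}

\begin{proof}
Completing the square in \eqref{eq:fhom} gives
\[
\fhom(s,A)+\norm{s\times b}_\mu^2=\inf_{v\in L^2_{\#,0}(Q;T_s\Sp)}\norm{A\xi+s\times b+Dv}_\mu^2=:I.
\]
The orthogonal projection $P$ onto $T_s\Sp$ fixes $A\xi+s\times b$. Replacing a competitor $v$ in \eqref{eq:g} by $Pv-\int_QPv\dd z$ therefore does not increase the norm, and so $I\le g(s,A)$.

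Conversely, let $v$ be a competitor for $I$ with $\norm{Dv}_\mu<\infty$, and let $v_N$ be its componentwise truncation to $[-N,N]$. Then $|Dv_N|\le|Dv|$ and $Dv_N\to Dv$ pointwise, hence in $L^2(\mu;\R^3)$. Since $v_N$ is admissible in \eqref{eq:g}, we get $g(s,A)\le I$.
\end{proof}

For $m\in H^1(\Omega;\Sp)$ the columns of $\nabla m$ are orthogonal to $m$ a.e. Consequently
\begin{equation}\label{eq:limit-split}
\Ecal(m)=\Gcal(m)-\int_\Omega\norm{m(x)\times b}_\mu^2\dd x,\qquad\Gcal(m):=\int_\Omega g(m,\nabla m)\dd x.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textit{Liminf-inequality.}
Let $m_\eps\to m$ in $L^2(\Omega;\Sp)$ and put $\ell:=\liminf_{\eps\to0}\norm{W_\eps[m_\eps]}_\eps^2$. By \eqref{eq:square}, \eqref{eq:lower-order} and \eqref{eq:limit-split}, it suffices to show that $\ell<\infty$ implies $m\in H^1(\Omega;\Sp)$ and $\Gcal(m)\le\ell$.

Let $\eta_\delta\ge0$ be a standard mollifier of radius $\delta$, and set $m^\delta:=\eta_\delta*m$. For $y\in\Omega_\delta$, Proposition~\ref{prop:local} with $\varphi=\eta_\delta(y-\cdot)$ reads
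\[
g\big(m^\delta(y),\nabla m^\delta(y)\big)\le\liminf_{\eps\to0}\norm{\eta_\delta(y-\cdot)^{1/2}W_\eps[m_\eps]}_\eps^2.
\]
We integrate in $y$. Fatou's lemma, Tonelli's theorem and $\int\eta_\delta(y-x)\dd y=1$ yield
\begin{equation}\label{eq:mollified}
\int_{\Omega_\delta}g(m^\delta,\nabla m^\delta)\dd y\le\ell.
\end{equation}
By \eqref{eq:growth} and $|m^\delta|\le1$, the norms $\norm{\nabla m^\delta}_{L^2(\Omega_\delta)}$ are bounded uniformly in $\delta$. Hence $m\in H^1(\Omega;\Sp)$. It follows that $(m^\delta,\nabla m^\delta)\to(m,\nabla m)$ a.e.\ in $\Omega$ as $\delta\to0$, and Fatou's lemma in \eqref{eq:mollified} gives $\Gcal(m)\le\ell$.

\medskip
\textit{Recovery sequence.}
We only need to consider $m\in H^1(\Omega;\Sp)$. Fix $\delta\in(0,1)$; below, $C$ does not depend on $\delta$. Approximate $(m,\nabla m)$ in $L^2$ by a step function on finitely many disjoint cubes in $\Omega$, and then replace the indicators of the cubes by cut-off functions. This gives finitely many $\varphi_i\in C_c^\infty(\Omega;[0,1])$ with disjoint supports, and $(s_i,A_i)\in\R^3\times\R^{3\times3}$, such that
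\[
(\sigma,M):=\sum_i\varphi_i\,(s_i,A_i)\quad\text{satisfies}\quad
\norm{m-\sigma}_{L^2(\Omega)}+\norm{\nabla m-M}_{L^2(\Omega)}\le\delta.
\]
Choose $v_i\in L^\infty_\#(Q;\R^3)$ such that $w_i:=A_i\xi+s_i\times b+Dv_i$ satisfies $\norm{w_i}_\mu^2\le g(s_i,A_i)+\delta^2$, and define
\[
u_\eps(x):=m(x)+\eps\sum_i\varphi_i(x)\,v_i(x/\eps).
\]
Then $u_\eps\to m$ in $L^\infty(\Omega;\R^3)$, and the product rule gives
\[
W_\eps[u_\eps]=\underbrace{\sum_i\varphi_iw_i^\eps}_{T_1}
+\underbrace{(u_\eps-\sigma)\times b^\eps}_{T_2}
+\underbrace{D_\eps m-M\xi}_{T_3}
+\underbrace{\eps\sum_iv_i(x/\eps+\xi)\,D_\eps\varphi_i}_{T_4}.
\]

The $\varphi_i$ have disjoint supports and $g$ is $2$-homogeneous, so \eqref{eq:RL} implies
\[
\lim_{\eps\to0}\norm{T_1}_\eps^2=\sum_i\norm{w_i}_\mu^2\int_\Omega\varphi_i^2\dd x
\le\int_\Omega g(\sigma,M)\dd x+|\Omega|\delta^2\le\big(\Gcal(m)^{1/2}+C\delta\big)^2.
\]
The last step uses the triangle inequality for $g^{1/2}$ and \eqref{eq:growth}. By \eqref{eq:lower-order}, we have $\lim_{\eps\to0}\norm{T_2}_\eps\le\norm{b}_\mu\,\delta$.

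For $T_3$, we use that $\Omega$ is Lipschitz to choose an extension $\bar m\in H^1(\R^3;\R^3)$ of $m|_\Omega$. The function $D_\eps\bar m(\cdot,\xi)=\int_0^1\nabla\bar m(\cdot+t\eps\xi)\,\xi\dd t$ has $L^2$-norm at most $|\xi|\norm{\nabla\bar m}_{L^2}$, and it converges to $\nabla\bar m\,\xi$ in $L^2$. Since $D_\eps m=D_\eps\bar m$ wherever $\chi_\eps=1$, dominated convergence gives
\[
\limsup_{\eps\to0}\norm{T_3}_\eps^2
\le\norm{a}_\infty\lim_{\eps\to0}\int_{\R^3}\frac{\rho(\xi)}{|\xi|^2}\norm{D_\eps\bar m(\cdot,\xi)-M\xi}_{L^2(\Omega)}^2\dd\xi
\le\norm{a}_\infty\delta^2.
\]
Finally, $|T_4|\le\eps|\xi|\sum_i\norm{v_i}_\infty\norm{\nabla\varphi_i}_\infty$ and $\norm{\xi}_\eps^2\le|\Omega|\norm{a}_\infty$, so $\norm{T_4}_\eps\to0$. Altogether,
\[
\limsup_{\eps\to0}\norm{W_\eps[u_\eps]}_\eps\le\Gcal(m)^{1/2}+C\delta.
\]

The maps $m_\eps:=u_\eps/|u_\eps|$ are defined for small $\eps$, take values in $\Sp$ and converge to $m$ in $L^\infty$. By Lemma~\ref{le:normalize}, followed by \eqref{eq:square}, \eqref{eq:lower-order} and \eqref{eq:limit-split},
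\[
\limsup_{\eps\to0}\Ecal_\eps(m_\eps)\le\limsup_{\eps\to0}\Ecal_\eps(u_\eps)\le\Ecal(m)+C\delta\big(1+\Gcal(m)^{1/2}\big).
\]
As $\delta$ is arbitrary, a diagonal argument produces a recovery sequence.
\end{proof}

\appendix
\section{Equi-coercivity}\label{app:compact}

Compactness is not part of Theorem~\ref{th:main}, but it is needed to deduce the convergence of minimizers. In \cite{GHS} it is derived from \cite{PonC}. For sphere-valued maps, the standard device of mollifying at scale $\eps$ is enough.

\begin{proposition}
Assume \ref{H1}--\ref{H3} and \eqref{eq:coercive}. Every sequence $(m_\eps)_\eps\subset L^2(\Omega;\Sp)$ with $\sup_\eps\Ecal_\eps(m_\eps)<\infty$ has a subsequence that converges in $L^2(\Omega;\Sp)$.
\end{proposition}

\begin{proof}
The norms $\norm{m_\eps\times b^\eps}_\eps\le\norm{b^\eps}_\eps$ are bounded by \eqref{eq:RL}, so $\norm{D_\eps m_\eps}_\eps\le C$ by \eqref{eq:square}. Let $U\Subset\Omega$ be a ball and $B_r:=\{|\xi|<r\}$. For small $\eps$, condition \eqref{eq:coercive} bounds $D_\eps m_\eps$ in $L^2(U\times B_r)$. Take $\psi\in C_c^\infty(B_r)$ with integral one, and set $\hat m_\eps(x):=\int\psi(\xi)m_\eps(x+\eps\xi)\dd\xi$. Then
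\[
\hat m_\eps-m_\eps=\eps\int_{B_r}\psi\,D_\eps m_\eps\dd\xi,\qquad
\nabla\hat m_\eps=-\int_{B_r}D_\eps m_\eps\otimes\nabla\psi\dd\xi.
\]
Thus $\hat m_\eps-m_\eps\to0$ in $L^2(U)$, while $\hat m_\eps$ is bounded in $H^1(U)$. Rellich's theorem, applied on countably many such balls covering $\Omega$, yields a subsequence of $(m_\eps)_\eps$ that converges a.e.\ in $\Omega$. Since $|m_\eps|=1$, it converges in $L^2(\Omega;\Sp)$.
\end{proof}

\end{document}
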